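# A short proof of large deviations and continuity for analytic quasi-periodic cocycles with singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte and Klein proved a uniform large deviation estimate for analytic, not identically singular cocycles over a Diophantine translation of $\mathbb T^d$. They deduced that the Lyapunov exponents, the Oseledets filtration and the Oseledets decomposition are continuous, and weak-Hölder in the presence of gaps. We give a short, self-contained proof of both theorems. The large deviation estimate comes from Cartan's inequality at the single point where the norm of the iterate is largest. Continuity comes from a discrete maximum principle, with no induction on scales. The proof also gives explicit exponents and a modulus of continuity that needs no gap.

## 1. Introduction

### Setting

Fix $d,m\ge1$, $\tau\ge d$ and $0<r\le1$, and put
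$$\sigma=\frac1{\tau+1}.$$
Let $Tx=x+\omega$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We write $\omega\in\mathrm{DC}_t$, for $t>0$, if
$$\|q\cdot\omega\|:=\operatorname{dist}(q\cdot\omega,\mathbb Z)\ge t|q|^{-\tau}\qquad(q\in\mathbb Z^d\setminus\{0\}).$$
This forces $t\le1/2$.

Let $\mathcal C_m$ be the set of maps $A:\mathbb T^d\to\mathrm{Mat}(m,\mathbb R)$ with $\det A\not\equiv0$ that extend continuously to the tube $|\operatorname{Im}z|\le r$ and holomorphically to its interior. Let $\|A\|_r$ be the supremum of the operator norm on the tube. The paper [DK] uses a product of annuli instead. That domain contains such a tube, so our statements imply the corresponding statements there.

For $B\in\mathcal C_m$, $0\le k\le m$ and $n\ge0$, put
$$B_n(x)=B(T^{n-1}x)\cdots B(x),\qquad f_{k,n}=\log\|\wedge^kB_n\|,\qquad a_{k,n}=\int_{\mathbb T^d}f_{k,n},$$
with $f_{0,n}=f_{k,0}=0$. By subadditivity,
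$$\Lambda_k:=\lim_n a_{k,n}/n=\inf_n a_{k,n}/n.$$
The Lyapunov exponents are $L_k=\Lambda_k-\Lambda_{k-1}$, and $L_1\ge\dots\ge L_m$.

If $L_k>L_{k+1}$, let $E_k^+(x)$ be the sum of the Oseledets spaces with exponent at least $L_k$, and $E_k^-(x)$ the sum of the others. Let $\Pi_k^B(x)$ be the projection onto $E_k^+(x)$ along $E_k^-(x)$.

### Results

**Theorem 1.** For every $A\in\mathcal C_m$ there are a neighbourhood $\mathcal U$ of $A$ and $c>0$, both independent of $t$ and $\omega$, such that
$$\bigl|\{x:|f_{k,n}(x)-a_{k,n}|>\varepsilon n\}\bigr|\le2\exp\bigl(-c\,\varepsilon\,(tn)^\sigma\bigr)$$
for all $\omega\in\mathrm{DC}_t$, $B\in\mathcal U$, $1\le k\le m$, $n\ge1$ and $\varepsilon>0$.

**Theorem 2.** Let $\omega\in\mathrm{DC}_t$, $A\in\mathcal C_m$ and $0<\alpha<\sigma$. There are a neighbourhood $\mathcal U$ of $A$ and $C,c>0$ such that the following holds for distinct $B,B'\in\mathcal U$, where $h=\|B-B'\|_r$ and $\mu(h)=C\exp(-c|\log h|^\sigma)$.

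**(a)** For all $k$ and all $n\ge1$,
$$0\le \frac{a_{k,n}(B)}n-\Lambda_k(B)\le Cn^{-\alpha},\qquad|\Lambda_k(B)-\Lambda_k(B')|\le C|\log h|^{-\alpha}.$$

**(b)** If $L_k(A)>L_{k+1}(A)$, then this gap persists on $\mathcal U$, and $|\Lambda_k(B)-\Lambda_k(B')|\le\mu(h)$.

**(c)** For the same $k$, we have $\|\Pi_k^B(x)-\Pi_k^{B'}(x)\|\le Ch^c$ outside a set of measure at most $\mu(h)$.

These contain the two main theorems of [DK], where $\tau=d+\delta_0$ is fixed.

*Large deviations* ([DK, Theorems 1.2 and 3.1]). If $n\ge k_0t^{-2}$, then $tn\ge\sqrt{k_0n}$. Take $\varepsilon=n^{-\sigma/4}$ and $k_0=k_0(A)$ large. The measure in Theorem 1 is then less than $\exp(-n^{\sigma/4})$. This is their estimate with $a=b=\sigma/4$, including the dependence of the threshold on $t$.

*Continuity* ([DK, Theorem 1.1]). Parts (a) and (b) give the assertions about the exponents. Let $k_1<\dots<k_p$ be any set of gap indices of $A$. The corresponding Oseledets filtration consists of the ranges of the projections $I-\Pi_{k_j}$. The corresponding decomposition consists of the ranges of the projections
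$$\Pi_{k_1},\quad \Pi_{k_2}-\Pi_{k_1},\quad\dots,\quad I-\Pi_{k_p}.$$
The Grassmann distance between the ranges of two projections $\Pi,\Pi'$ of equal rank is at most $\min(1,\|\Pi-\Pi'\|)$. By (c), the integrated distances between the filtrations, and between the decompositions, of $B$ and $B'$ are therefore $O(h^c+\mu(h))$. This is weak-Hölder continuity.

The topologies in [DK] are generated by these integrated distances and by the sets of filtrations or decompositions with a given signature or a finer one. Since gaps persist, continuity at every $A$ follows as well.

### Previous work and what is new

Large deviation estimates for quasi-periodic Schrödinger cocycles are due to Bourgain and Goldstein [BG] and to Goldstein and Schlag [GS]. The latter introduced the avalanche principle to deduce regularity of the exponent. Invertible cocycles of any dimension were treated in [S] and [DK1]. Singular $2\times2$ cocycles with $d=1$ were treated in [JM].

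The theorems reproved here are those of [DK]. Duarte and Klein later extended them to identically singular cocycles [DK3], using [DK] as an input. Continuity without a Diophantine condition, and without a modulus, is known for $d=1$ [AJS] and for $m=2$ [P]. The large deviation argument in [P] follows the route of [DK], and I know of no simpler proof in this generality.

That route has two parts.

1. For large deviations, it uses a uniform Łojasiewicz inequality, an $\mathrm{SL}(d,\mathbb Z)$ change of variables, Riesz representations, Fourier decay, BMO splitting with John–Nirenberg, and a quantitative ergodic theorem. We replace all of this by two elementary lemmas and Proposition 5.
2. For continuity, it invokes the avalanche principle and two abstract continuity theorems proved by induction on scales. These occupy Chapters 2–4 of [DK2]. We replace them by an inequality for three matrices, a maximum principle and a geometric series.

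The new steps are the localisation at a maximum point in Proposition 5, and the use of second differences of $a_{k,n}$ in both indices in Section 4. I have also not found the gap-free estimates of Theorem 2(a) in the literature for general $m$.

The other ideas are known. Lemmas 3 and 4 are classical. Almost invariance of $f_{k,n}$ goes back to [BG, GS], and its control by the determinant is used in [DK]. Approximation by rank-one matrices is the idea behind the avalanche principle. The convergence of singular subspaces in Section 5 follows Raghunathan [Ra] and Ruelle [Ru].

Beyond textbook analysis and linear algebra, we quote only Oseledets' theorem, and only to identify the subspaces in part (c). We do not treat identically singular cocycles, or the separate refinement in [DK, §5] for $d=1$ under a stronger arithmetic condition.

## 2. Tools

The letters $C,c$ denote positive constants that may change from line to line. They never depend on $n$ or on the cocycles $B,B'\in\mathcal U$.

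We use the exponential Orlicz norm on $\mathbb T^d$:
$$\|F\|_*=\inf\Bigl\{S>0:\int e^{|F|/S}\le2\Bigr\}.$$
It is a norm by convexity of the exponential. It is translation invariant and monotone in $|F|$. Jensen's inequality gives $\int|F|\le\|F\|_*$ and $\|F-\int F\|_*\le2\|F\|_*$. It also shows that $\int e^{|F|/S}\le C$ implies $\|F\|_*\le C'S$.

If $S\ge\|F\|_*$ and $S>0$, Markov's inequality gives
$$|\{|F|>\lambda\}|\le2e^{-\lambda/S}.\tag{1}$$
If moreover $S\ge1$, then $\log(1+y)\le S\log(1+y^{1/S})\le Sy^{1/S}$ for $y\geq 0$. Hence
$$\int\log(1+\eta e^F)\le2S\eta^{1/S}\qquad(\eta\ge0).\tag{2}$$

The first lemma is a form of Cartan's estimate; compare [Le] and [Br]. Let $D(x_0,\rho)$ denote a ball in $\mathbb R^d$.

**Lemma 3.** Let $x_0\in\mathbb R^d$ and $K>0$. Let $G$ be a matrix function, holomorphic near the complex ball $|z-x_0|\le4\rho$. Suppose that $G(x_0)\ne0$ and that $\|G\|\le e^K\|G(x_0)\|$ on this ball. Then
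$$\int_{D(x_0,\rho)}\Bigl(\frac{\|G(x_0)\|}{\|G(x)\|}\Bigr)^{1/(4K)}dx\le C_d\,\rho^d.$$

*Proof.* Normalise so that $\|G(x_0)\|=e^{-K}$. Choose unit vectors $v,w$ with $|\langle G(x_0)v,w\rangle|=e^{-K}$. For a real unit vector $\xi$, let
$$\varphi(\zeta)=\langle G(x_0+4\rho\zeta\xi)v,w\rangle .$$
Then $|\varphi|\le1$ on the closed unit disc. By polar coordinates, it suffices to bound $\int_0^{1/4}|\varphi(y)|^{-1/(4K)}dy$ by an absolute constant.

Let $\zeta_1,\dots,\zeta_p$ be the zeros of $\varphi$ in $|\zeta|<1/2$, with multiplicity, and write
$$\varphi(\zeta)=\varphi_0(\zeta)\prod_{j=1}^p\frac{\zeta-\zeta_j}{1-\bar\zeta_j\zeta}.$$
The maximum principle gives $|\varphi_0|\le1$. Evaluating at $0$ gives $e^{-K}\le2^{-p}|\varphi_0(0)|$. So $p\le2K$ and $-\log|\varphi_0(0)|\le K$.

Harnack's inequality for $-\log|\varphi_0|$ in $|\zeta|<1/2$ now gives $|\varphi_0|\ge e^{-3K}$ on $|\zeta|\le1/4$. This settles the case $p=0$. If $p\ge1$, the arithmetic–geometric mean inequality gives, for $0\le y\le1/4$,
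$$|\varphi(y)|^{-1/(4K)}\le e\prod_{j=1}^p\Bigl(\frac2{|y-\zeta_j|}\Bigr)^{1/(2p)}\le\frac ep\sum_{j=1}^p\Bigl(\frac2{|y-\zeta_j|}\Bigr)^{1/2}.$$
The integral of the right side is bounded by an absolute constant. ∎

The second lemma is our only use of the Diophantine condition. The bound and its Fourier proof are in the spirit of Bourgain, Golse and Wennberg [BGW]; see [DF] for the history.

**Lemma 4.** Let $\omega\in\mathrm{DC}_t$ and $0<\rho\le1/4$. There is an integer $N\le C_{d,\tau}\,t^{-1}\rho^{-\tau}$ such that every orbit segment $\{T^jy:|j|<N\}$ meets every ball of radius $\rho$.

*Proof.* We may centre the ball at $0$. Rescaling a fixed bump function gives a smooth $\chi$ supported in the ball, with $\hat\chi(0)=1$ and $|\hat\chi(q)|\le C(1+\rho|q|)^{-2\tau-1}$. If the segment misses the ball, then
$$0=\frac1N\sum_{|j|<N}\Bigl(1-\frac{|j|}N\Bigr)\chi(T^jy)=1+\sum_{q\ne0}\hat\chi(q)e^{2\pi iq\cdot y}\Bigl(\frac{\sin\pi Nq\cdot\omega}{N\sin\pi q\cdot\omega}\Bigr)^2 .$$
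Therefore $N^2\le\sum_{q\ne0}|\hat\chi(q)|\,\|q\cdot\omega\|^{-2}$.

The points $q\cdot\omega$ with $|q|\le R$ include $0$ and are $t(2R)^{-\tau}$-separated modulo $1$. Hence
$$\sum_{0<|q|\le R}\|q\cdot\omega\|^{-2}\le Ct^{-2}R^{2\tau}.$$
Summing over the shells with outer radii $R=2^i/\rho$, $i\ge0$, gives $N^2\le Ct^{-2}\rho^{-2\tau}\sum_i2^{-i}$. Any larger $N$ has the required property. ∎

## 3. Large deviations

Multiply all cocycles by one positive constant so that $\|B\|_r\le1$ on a neighbourhood $\mathcal U$ of $A$. This does not affect either theorem. In this section, constants are independent of $t$ and $\omega$.

Put $\psi=-\log|\det B|\ge0$. The set $\{\det A\ne0\}$ is dense in $\mathbb T^d$, so finitely many balls of radius $r/5$ with centres in this set cover the torus. After shrinking $\mathcal U$, we have $|\det B|\ge e^{-K}$ at these centres, with $K>0$ fixed. Also $|\det B|\le1$ on the tube. Lemma 3 applied to $\det B$ on each ball gives
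$$\|\psi\|_*\le C_1\qquad(B\in\mathcal U).\tag{3}$$

If $\|P\|\le1$, all singular values of $\wedge^kP$ lie in $[|\det P|,1]$. Since $B_{n+1}(x)=B(T^nx)B_n(x)=B_n(Tx)B(x)$, we have almost everywhere
$$0\le f_{k,n}-f_{k,n+1}\le\psi\circ T^n,\qquad0\le f_{k,n}\circ T-f_{k,n+1}\le\psi .$$
Together with (3), this gives
$$\|f_{k,n}\|_*\le C_1n,\qquad|a_{k,n+1}-a_{k,n}|\le C_1,\qquad\|f_{k,n}\circ T-f_{k,n}\|_*\le2C_1.\tag{4}$$

By (1), Theorem 1 follows from the next proposition.

**Proposition 5.** For $B\in\mathcal U$ and $n\ge 1$, we have $\|f_{k,n}-a_{k,n}\|_*\le Cn(tn)^{-\sigma}$.

*Proof.* By (4) we may assume $tn\ge1$. Write $f=f_{k,n}$. Let $M=f(x_0)$ be the maximum of $f$ on $\mathbb T^d$, so that $-C_1n\le M\le0$. Let $0<\rho\le r/5$.

*Near $x_0$.* We have $f\le M$ on the real torus and $f\le0$ on the tube. Apply the three-lines theorem to $\zeta\mapsto\wedge^kB_n(x+\zeta y/|y|)$ on $0\le\operatorname{Im}\zeta\le r$. This gives
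$$f(x+iy)\le(1-|y|/r)M\le M+C_1n|y|/r\qquad(|y|\le r).$$
So Lemma 3 applies at $x_0$ with $K=4C_1n\rho/r$, and
$$\int_{D(x_0,\rho)}e^{(M-f)/(4K)}\le C\rho^d.\tag{5}$$

*Everywhere else.* Partition $\mathbb T^d$ into at most $C\rho^{-d}$ cubes $I_i$ of diameter at most $\rho/2$. Lemma 4 gives $N\le Ct^{-1}\rho^{-\tau}$ and integers $|j_i|<N$ with $T^{j_i}I_i\subset D(x_0,\rho)$.

Define $H=M-f\circ T^{j_i}\ge0$ on $I_i$. Summing (5) over the cubes gives $\int e^{H/(4K)}\le C$, and hence $\|H\|_*\le Cn\rho$. By telescoping,
$$0\le M-f\le H+\sum_{|j|\le N}|f\circ T^{j+1}-f\circ T^j|\quad\text{a.e.}$$
The triangle inequality and (4) now give
$$\Bigl\|f-\int f\Bigr\|_*\le2\|M-f\|_*\le C(n\rho+t^{-1}\rho^{-\tau}).$$
Take $\rho=\frac r5(tn)^{-\sigma}$. ∎

## 4. The Lyapunov exponents

From now on constants may also depend on $\omega$, $t$ and $\alpha$. Proposition 5 reads
$$\|f_{k,n}-a_{k,n}\|_*\le Cn^{1-\sigma}.\tag{6}$$

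Let $s_1\ge s_2\ge\cdots$ denote singular values. For $0<k<m$, put
$$\theta_{k,n}=\frac{s_{k+1}(B_n)}{s_k(B_n)},\qquad g_{k,n}=-\int\log\theta_{k,n}=2a_{k,n}-a_{k+1,n}-a_{k-1,n}.$$
Note that $\theta_{k,n}$ is also the ratio $s_2/s_1$ for $\wedge^kB_n$.

The next lemma says that a large second difference in $k$ forces a small second difference in $n$.

**Lemma 6.** For $0<k<m$ and $n\ge1$,
$$|2a_{k,n}-a_{k,n+1}-a_{k,n-1}|\le Cn\exp\bigl(-c\,g_{k,n}/n^{1-\sigma}\bigr).$$

*Proof.* For almost every $x$, let
$$P=\wedge^kB(T^nx),\qquad Q=\frac{\wedge^kB_{n-1}(Tx)}{\|\wedge^kB_{n-1}(Tx)\|},\qquad R=\wedge^kB(x).$$
Put $X=\|PQ\|\,\|QR\|$ and $Y=\|PQR\|$. The second difference to be estimated equals $\int\log(X/Y)$.

The matrix $Q$ is within $\theta:=\theta_{k,n-1}(Tx)$ of a rank-one matrix $Q_1$ of norm one. For such a matrix, $\|PQ_1\|\,\|Q_1R\|=\|PQ_1R\|$. Since $\|P\|,\|R\|\le1$, it follows that $|X-Y|\le3\theta$.

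Also $X,Y\ge e^{-\Psi}$, where $\Psi=\psi+\psi\circ T^n$. Hence
$$|\log(X/Y)|\le\log(1+3\theta e^\Psi)=\log(1+3e^{-g_{k,n}}e^F),\qquad F:=\log\theta+g_{k,n}+\Psi .$$
By (4), $|g_{k,n}-g_{k,n-1}|\le4C_1$. So (3) and (6) give $\|F\|_*\le Cn^{1-\sigma}$. Now apply (2). ∎

**Lemma 7.** There is $C_0$ such that $h\le e^{-C_0n}$ implies
$$|a_{k,n}(B)-a_{k,n}(B')|\le Ce^{-cn^\sigma}.$$

*Proof.* Primes refer to $B'$. Telescoping gives $\|\wedge^kB_n-\wedge^kB'_n\|\le mnh$. Therefore
$$f'_{k,n}-f_{k,n}\le\log\bigl(1+\eta e^{a_{k,n}-f_{k,n}}\bigr),\qquad\eta=mnh\,e^{-a_{k,n}}.$$
By (4), $\eta\le e^{-n}$ if $C_0$ is large. Apply (2) and (6), and then exchange $B$ and $B'$. ∎

Whenever we compare $B$ and $B'$ below, we use the scale
$$n=\lfloor|\log h|/C_0\rfloor-1.\tag{7}$$
Lemma 7 then applies at both $n$ and $n+1$. By shrinking $\mathcal U$, we can make this $n$ as large as we wish.

### Proof of Theorem 2(a)

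Fix $B\in\mathcal U$, $\kappa\ge1$ and $\varepsilon>0$. For $0\le k\le m$ and $n\ge0$, define
$$W(k,n)=a_{k,n}-n\Lambda_k-\kappa\,k(m-k)\,n^{1-\alpha}-\varepsilon n .$$
We have $W\le0$ when $n=0$ or $k=0$. The same holds when $k=m$, because the determinant is multiplicative. Moreover, $W\to-\infty$ as $n\to\infty$.

Suppose $W$ takes a positive value. Then it attains its maximum at some $(k,n)$ with $0<k<m$ and $n\ge1$. Comparing with the neighbours $(k\pm1,n)$ gives
$$g_{k,n}\ge n(L_k-L_{k+1})+2\kappa n^{1-\alpha}\ge n^{1-\alpha}.$$
Comparing with the neighbours $(k,n\pm1)$ gives
$$2a_{k,n}-a_{k,n+1}-a_{k,n-1}\ge\kappa\bigl(2n^{1-\alpha}-(n+1)^{1-\alpha}-(n-1)^{1-\alpha}\bigr)\ge c\kappa n^{-2}.$$
By Lemma 6, these two inequalities imply
$$\kappa\le C\sup_{n\ge1}n^3\exp(-cn^{\sigma-\alpha})=:\kappa_0<\infty .$$
The number $\kappa_0$ does not depend on $B$ or $\varepsilon$. So for $\kappa=\kappa_0+1$ we have $W\le0$ everywhere. Letting $\varepsilon\to0$ gives
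$$0\le a_{k,n}-n\Lambda_k\le Cn^{1-\alpha}.\tag{8}$$
At the scale (7), Lemma 7 and (8) give
$$|\Lambda_k(B)-\Lambda_k(B')|\le Cn^{-\alpha}\le C|\log h|^{-\alpha}.\qquad∎$$

### Proof of Theorem 2(b)

By (a), we can shrink $\mathcal U$ so that $L_k-L_{k+1}\ge6\gamma$ on $\mathcal U$, for some $\gamma>0$. By (8),
$$g_{k,n}\ge6\gamma n-Cn^{1-\alpha}.\tag{9}$$
Lemma 6 then shows that consecutive terms of the sequence $a_{k,n+1}-a_{k,n}$ differ by at most $Ce^{-cn^\sigma}$. So this sequence converges. Its limit equals its Cesàro limit $\Lambda_k$, and
$$|a_{k,n+1}-a_{k,n}-\Lambda_k|\le Ce^{-cn^\sigma}.$$
At the scale (7), this and Lemma 7 give
$$|\Lambda_k(B)-\Lambda_k(B')|\le Ce^{-cn^\sigma}\le\mu(h).\qquad∎$$

## 5. The Oseledets spaces: proof of Theorem 2(c)

Keep $k$ and $\gamma$ as above. Let $p_E$ be the orthogonal projection onto $E$. For subspaces of equal dimension, the Grassmann distance is
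$$\operatorname{dist}(E,E')=\|p_E-p_{E'}\|=\|p_E|_{E'^\perp}\|.$$
For a matrix $Q$, let $V(Q)$ be the span of its first $k$ right singular vectors. Put
$$V_n(x)=V(B_n(x)),\qquad U_n(x)=V\bigl(B_n(T^{-n}x)^{\mathsf T}\bigr).$$

We use Oseledets' theorem in the following standard form [Ru]. If $T$ is invertible and ergodic, $\log\|B^{\pm1}\|\in L^1$ and $L_k>L_{k+1}$, then almost everywhere $\mathbb R^m=E_k^+\oplus E_k^-$ and
$$U_n\to U:=E_k^+,\qquad V_n\to V:=(E_k^-)^\perp .$$
The integrability hypothesis holds by (3).

**Two inequalities.** For invertible $Q$ and any $v$, we have $s_k(Q)\|p_{V(Q)}v\|\le\|Qv\|$. Therefore
$$\operatorname{dist}(V(Q),V(Q'))\le\|Q|_{V(Q')^\perp}\|/s_k(Q).$$
For invertible $P$ with $\|P\|\le1$, we have $s_k(PQ)\ge|\det P|\,s_k(Q)$. Also $s_{k+1}(Q')\le s_{k+1}(Q)+\|Q-Q'\|$. Hence
$$\operatorname{dist}(V(PQ),V(Q))\le\frac{s_{k+1}(Q)}{|\det P|\,s_k(Q)},\qquad
\operatorname{dist}(V(Q),V(Q'))\le\frac{s_{k+1}(Q)+2\|Q-Q'\|}{s_k(Q)}.\tag{10}$$

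**The good set.** Enlarge $C_0$ so that the scale $n$ in (7) satisfies $2nh\le e^{-(C_1+6\gamma)n}$. Call $x$ *good for $B$* if, for all $\ell\ge n$ and both $y\in\{x,T^{-\ell}x\}$,
$$\log\theta_{k,\ell}(y)\le-5\gamma\ell,\qquad\log s_k(B_\ell(y))\ge-(C_1+\gamma)\ell,\qquad\psi(T^\ell x)+\psi(T^{-\ell-1}x)\le\gamma\ell,$$
and
$$f_{k,2\ell}(T^{-\ell}x)-f_{k,\ell}(x)-f_{k,\ell}(T^{-\ell}x)\ge-\gamma\ell.\tag{11}$$

By (3), (4), (8) and (9), the mean of each left side satisfies the required inequality with a margin of at least $\gamma\ell-C\ell^{1-\alpha}$. By (3) and (6), each left side differs from its mean by a function of $\|\cdot\|_*$-norm at most $C\ell^{1-\sigma}$. So by (1), the points that are not good for both $B$ and $B'$ form a set of measure at most
$$\sum_{\ell\ge n}Ce^{-c\ell^\sigma}\le\mu(h).$$

Fix $x$ that is good for both cocycles. Discarding a null set, assume that both cocycles are invertible along its orbit and that Oseledets' theorem holds at $x$.

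**The subspaces are close.** The first inequality in (10) shows that $\operatorname{dist}(V_{\ell+1},V_\ell)$ and $\operatorname{dist}(U_{\ell+1},U_\ell)$ are at most $e^{-4\gamma\ell}$ for $\ell\ge n$. Summing,
$$\operatorname{dist}(V_n,V)+\operatorname{dist}(U_n,U)\le Ce^{-4\gamma n}.\tag{12}$$
The same holds for $B'$. Since $\|B_n-B'_n\|\le nh$, the second inequality in (10) bounds $\operatorname{dist}(V_n,V'_n)$ and $\operatorname{dist}(U_n,U'_n)$ by $2e^{-5\gamma n}$. Thus
$$\|p_V-p_{V'}\|+\|p_U-p_{U'}\|\le Ce^{-4\gamma n}.\tag{13}$$

**The projections are not too large.** Let $u,v\in\wedge^k\mathbb R^m$ be unit vectors representing $U_n,V_n$. Divide $\wedge^kB_n(T^{-n}x)$ and $\wedge^kB_n(x)$ by their norms. The results are within $e^{-5\gamma n}$ of rank-one matrices of norm one, with image $\mathbb Ru$ and kernel $v^\perp$ respectively. So (11) gives
$$|\langle u,v\rangle|\ge e^{-\gamma n}-2e^{-5\gamma n}.$$

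The number $|\langle u,v\rangle|$ is the absolute determinant of the contraction $p_{V_n}:U_n\to V_n$. It is therefore a lower bound for the smallest singular value of that map. With (12), and since $n$ is large,
$$\|p_Vw\|\ge(e^{-\gamma n}-Ce^{-4\gamma n})\|w\|\ge\tfrac12e^{-\gamma n}\|w\|\qquad(w\in U).$$
The projection $\Pi=\Pi_k^B(x)$ has range $U$ and kernel $V^\perp$, so $p_V\Pi=p_V$. Hence $\|\Pi\|\le2e^{\gamma n}$. The same bound holds for $\Pi'=\Pi_k^{B'}(x)$.

**Conclusion.** We have
$$\begin{aligned}\Pi-\Pi'&=(I-\Pi')\Pi-\Pi'(I-\Pi)\\&=(I-\Pi')(p_U-p_{U'})\Pi+\Pi'(p_V-p_{V'})(I-\Pi).\end{aligned}$$
By (13) and (7), $\|\Pi-\Pi'\|\le Ce^{-2\gamma n}\le Ch^c$. ∎
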